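\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha} \def\s{\sigma} \def\ld{\lambda}
\def\G{\Gamma} \def\Om{\Omega}
\def\lg{\langle} \def\rg{\rangle}
\def\mz{{\mathbb Z}}
\def\Aut{{\rm Aut}} \def\BiCay{{\rm BiCay}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\AGL{{\rm AGL}}
\def\GL{{\rm GL}} \def\SL{{\rm SL}}
\newcommand{\step}[2]{\par\medskip{\bf Step #1}. #2\par\smallskip}

\begin{document}

\title{The valencies of semisymmetric bi-dihedrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em bi-dihedrant\/} is a graph on whose vertices a dihedral group of automorphisms acts semi-regularly with two orbits. Conder, Zhou, Feng and Zhang proved that connected semisymmetric bi-dihedrants have valency at least $6$, and that the valencies $6,10,14,\dots$ occur. We prove that $d$ is the valency of a connected semisymmetric bi-dihedrant if and only if $d$ is even and $d\ge 6$, and that there are infinitely many edge-regular examples for each such $d$. To exclude odd $d$, we classify the connected regular edge-transitive bipartite graphs of odd valency on which a dihedral group acts with the two parts as its orbits. We also solve a problem of the same authors, by determining which of their graphs $\G(n,\ld,2k)$ are semisymmetric and which are edge-regular.
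\end{abstract}

\maketitle

\section{Introduction}

In this paper we find all the valencies of connected semisymmetric bi-Cayley graphs over dihedral groups. Along the way we solve a problem posed by Conder, Zhou, Feng and Zhang \cite{CZFZ}. We start with some background.

A graph is a {\em bi-Cayley graph\/} over a group $H$ if $H$ acts as a group of automorphisms that is semi-regular on the vertices, with two orbits. It is a {\em bi-dihedrant\/} if $H$ is dihedral. A regular graph is {\em semisymmetric\/} if it is edge-transitive but not vertex-transitive, and {\em edge-regular\/} if its automorphism group is regular on edges. A connected semisymmetric bi-Cayley graph over $H$ is bipartite, and its parts are the orbits of $H$.

There is no such graph when $H$ is abelian \cite[Section 4]{CZFZ}, so dihedral groups are a natural next case. By \cite[Theorem 1.5]{CZFZ}, a connected semisymmetric bi-dihedrant has valency at least $6$, every valency $2k$ with $k\ge3$ odd occurs, and there are edge-regular examples of valency $6$. (Our references to \cite{CZFZ} follow the arXiv version of June 2016. For the lower bound, see also Est\'elyi and Pisanski \cite{EP}.) The edge-regular examples answered two questions of Maru\v si\v c and Poto\v cnik \cite{MP} on tetracirculants. Some further examples, including ones of valency $8$ and $12$, were found by computer in \cite{CZFZ}. This leaves the multiples of $4$ in general, and all odd valencies from $7$ onwards. Our main theorem deals with both.

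\begin{theorem}\label{th-main}
There is a connected semisymmetric bi-dihedrant of valency $d$ if and only if $d$ is even and $d\ge6$. For each such $d$, there are infinitely many that are edge-regular.
\end{theorem}

By contrast, Lu and Wang \cite{LW} have constructed semisymmetric bi-Cayley graphs over alternating groups of every prime valency greater than $5$.

We exclude odd valencies by a complete classification. Write $\times$ for the direct (tensor) product of graphs, and $X[tK_1]$ for the lexicographic product in which each vertex of $X$ is replaced by $t$ independent vertices.

\begin{theorem}\label{th-odd}
Let $\G$ be a connected regular bipartite graph of odd valency. Then $\G$ is edge-transitive and admits an action of a dihedral group whose orbits are the two parts if and only if $\G\cong X[tK_1]$, where $t$ is odd and $X$ is one of the following:
\begin{enumerate}
\item[{\rm (a)}] $K_2$;
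\item[{\rm (b)}] $K_2\times K_l$, where $l\ge4$ is even;
\item[{\rm (c)}] $K_2\times K_l\times K_m$, where $l,m\ge4$ and $\gcd(l,m)=2$.
\end{enumerate}
In particular, every such graph is vertex-transitive.
\end{theorem}

The closest earlier classifications assume vertex-transitivity. Du, Malni\v c and Maru\v si\v c \cite{DMM} treated $2$-arc-transitive Cayley graphs of dihedral groups, and Huang, Feng, Zhou and Yin \cite{HFZY} treated the $2$-distance-transitive ones. Pan, Yin and Zhou \cite{PYZ} determined the basic normal quotients of arc-transitive bi-dihedrants. We too use normal quotients, in the manner of Giudici, Li and Praeger \cite{GLP}, and most of our work lies in showing that the relevant covers do not exist. The two products in Theorem~\ref{th-odd} also appear in the description of arc-transitive circulants by Kov\'acs \cite{Kov} and Li \cite{Li05}.

For even valencies we use the family introduced in \cite[Example 6.2]{CZFZ}. Let $n\ge5$ and $k\ge2$, and let $\ld$ be an element of order $2k$ in $\mz_n^{\,*}$ such that
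\begin{equation}\label{eq-sum}
1+\ld^2+\dots+\ld^{2(k-1)}\equiv0\pmod n.
\end{equation}
Put $c_i=1+\ld^2+\dots+\ld^{2i}$ and $D_n=\lg\, a,b\mid a^n=b^2=(ab)^2=1\,\rg$. The $2k$-valent graph $\G(n,\ld,2k)$ has vertices $h_0$ and $h_1$ for $h\in D_n$, and $h_0$ is joined to $(sh)_1$ for each $s\in\{a^{c_i},\,ba^{\ld c_i}:0\le i<k\}$.

Problem A of \cite{CZFZ} asks which of these graphs are semisymmetric. It was answered there when $\ld^k\equiv-1$ mod $n$, and when $k=3$. The authors conjectured that the graph is semisymmetric, and even edge-regular, whenever $\ld^k\not\equiv-1$ mod $n$. We prove the first of these statements, and find the exact condition for the second.

\begin{theorem}\label{th-family}
Let $\G=\G(n,\ld,2k)$.
\begin{enumerate}
\item[{\rm (a)}] If $k$ is even and $\ld^k\equiv-1$ mod $n$, then $\G$ is arc-transitive. In all other cases $\G$ is semisymmetric.
\item[{\rm (b)}] $\G$ is edge-regular if and only if $\ld^k\not\equiv-1$ mod $n$ and there is no odd prime $p$ such that $p^2\mid n$ and $1+n/p\in\lg\ld\rg$. In that case $\Aut(\G)\cong D_n\rtimes\mz_{2k}$.
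\end{enumerate}
\end{theorem}

The last condition in (b) cannot be dropped. Take $n=147$, $k=21$ and $\ld=52$, which is $1$ mod $3$ and a primitive root mod $49$. Then \eqref{eq-sum} holds and $\ld^{21}\not\equiv-1$ mod $n$, but $22\in\lg\ld\rg$, and the vertices $1_0$ and $(a^{21})_0$ have the same neighbours. So the edge-regularity conjecture needs this correction, as does the report after \cite[Proposition 6.4]{CZFZ} that it holds for $n\le300$.

Our proofs depend on the classification of finite simple groups, through Proposition~\ref{primitive}. They use no computer calculations.

\section{Preliminaries}

\subsection{Definitions and notation}
All groups and graphs are finite. A bipartite graph $\G$ has two specified parts $U$ and $W$, and $\Aut^+(\G)$ is the group of automorphisms preserving each of them. The neighbourhood of a vertex $v$ is $\G(v)$. Two vertices with the same neighbourhood are {\em twins}, and a graph without twins is {\em worthy}. Transposing two twins is an automorphism, so an edge-regular graph of valency at least $3$ is worthy.

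If $G$ acts on $\Om$, then $G^\Om$ is the induced group, and $G_B$ is the setwise stabiliser of $B\subseteq\Om$. We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, and $F(G)$ for the Fitting subgroup. A {\em component\/} of $G$ is a subnormal quasisimple subgroup. Distinct components commute, and the subgroup generated by $F(G)$ and the components contains its own centraliser \cite[Section 31]{Asch}. By Gasch\"utz's theorem \cite[(10.4)]{Asch}, an abelian normal $p$-subgroup has a complement if it has one in a subgroup of index coprime to $p$.

An element of order $p^s>1$ in $\AGL(j,p)\le\GL(j+1,p)$ has a Jordan block of size greater than $p^{s-1}$. Hence
\begin{equation}\label{eq-jordan}
p^{s-1}\le j.
\end{equation}

Suppose $D_n$ acts regularly on both parts of $\G$. Then the vertices can be labelled $u_i(x)$ and $w_i(x)$, for $i\in\{0,1\}$ and $x\in\mz_n$, so that for some $S_0,S_1\subseteq\mz_n$ we have
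\begin{equation}\label{eq-model}
\begin{aligned}
\G(u_0(x))&=w_0(x+S_0)\cup w_1(x+S_1),\\
\G(u_1(x))&=w_0(x-S_1)\cup w_1(x-S_0).
\end{aligned}
\end{equation}
Here $u_i(x)=(b^ia^x)_0$ and $w_i(x)=(b^ia^x)_1$. The element $a$ acts as $(i,x)\mapsto(i,x+1)$, and $b$ acts as $(i,x)\mapsto(1-i,-x)$.

For $N\le\Aut^+(\G)$, the {\em quotient graph\/} $\G_N$ has the $N$-orbits as vertices, two being adjacent if some edge of $\G$ joins them. The subgraph induced on two adjacent orbits is a {\em fibre}. We call $\G$ an {\em $N$-cover\/} of $\G_N$ if $N$ is semi-regular and every fibre is a perfect matching.

Suppose this holds with $N$ abelian, and choose base vertices $u_i$ and $w_j$ in the $N$-orbits. The {\em voltage\/} of an edge $ij$ of $\G_N$ is the element $v_{ij}\in N$ that takes $w_j$ to a neighbour of $u_i$. A change of base vertices multiplies the rows and columns of $(v_{ij})$ by elements of $N$. If $\G$ is connected, then the alternating products of voltages along closed walks generate $N$.

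\subsection{Basic properties of dihedral actions}
Throughout, $H=\lg a,b\rg$ is a group with $b^2=(ab)^2=1$, and $J=\lg a\rg$. We allow the degenerate cases, and call the elements of $Jb$ {\em reflections}. Every subgroup of $J$ is normal in $H$. This gives the following facts, which we use without further reference.

Let $H$ be transitive on $\Om$. Then $J^\Om$ is semi-regular, with one or two orbits. If there is one, then every point is fixed by a reflection. If there are two, then the reflections interchange them, and $H^\Om$ is regular. If $B$ is a block of imprimitivity, then $H_B$ is transitive on $B$. Also $J_B$ fixes every image of $B$, and has one orbit or two orbits of equal length on $B$. In particular, a block of odd size is an orbit of a subgroup of $J$.

We call $(\G,G,H)$ a {\em dihedral triple\/} if $\G$ is a connected regular bipartite graph, $H\le G\le\Aut^+(\G)$, the group $G$ is transitive on edges, and $H$ is transitive on each part. Then $G_v$ is transitive on $\G(v)$ for every vertex $v$, and $G=\lg G_u,G_w\rg$ for every edge $uw$.

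\begin{lemma}\label{basic}
Let $(\G,G,H)$ be a dihedral triple of valency $d$, and let $N\unlhd G$.
\begin{enumerate}
\item[{\rm (a)}] If $\G$ is worthy, then $G$ is faithful on each part, and $J$ is semi-regular.
\item[{\rm (b)}] If $Y\le G$ and $Y_v$ fixes $\G(v)$ pointwise for all $v$, then $Y$ is semi-regular.
\item[{\rm (c)}] If all $N$-orbits have the same length, then all fibres are regular of the same valency $e$, and $\G_N$ with the induced groups is a dihedral triple of valency $d/e$.
\item[{\rm (d)}] If no vertex has two neighbours in one $N$-orbit, then $\G$ is an $N$-cover of $\G_N$, and $N$ is the kernel of $G$ on $\G_N$.
\item[{\rm (e)}] Let $d$ be odd, and let $uw$ be an edge. For every homomorphism $\phi$ from $G$ to an abelian group, $|\phi(G):\phi(G_{uw})|$ is odd. In particular, no subgroup of index $2$ in $G$ contains a vertex-stabiliser.
\end{enumerate}
\end{lemma}

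\begin{proof}
An automorphism fixing one part pointwise moves each vertex of the other only to its twins, which gives (a). Part (b) follows from connectedness, and (c) from edge-transitivity. In (d), the kernel is semi-regular by (b), and has the same orbits as $N$. In (e), we have $\phi(G)=\phi(G_u)\phi(G_w)$, and $\phi(G_{uw})$ has odd index in each factor.
\end{proof}

The next proposition collects what we need from two classifications. Primitive groups with a regular cyclic subgroup were determined in \cite{Jones,Li03}, and those with a regular dihedral subgroup in \cite[Theorem 1.5]{Li06} and \cite[Theorem 3.3]{SLZ}. Both lists are reproduced in \cite[Section 2]{HFZY}. The $2$-transitivity goes back to Burnside, Schur and Wielandt.

\begin{proposition}\label{primitive}
Let $X$ be a primitive group of degree $l$ with a transitive cyclic or dihedral subgroup. Then either $l$ is prime and $X\le\AGL(1,l)$, or $X$ is $2$-transitive. If $X$ is not affine, then its socle $T$ is simple and $2$-transitive, and $(T,l)$ is one of the following:
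\begin{enumerate}
\item[{\rm (a)}] $(A_l,l)$ or $(\PSL(2,q),q+1)$;
\item[{\rm (b)}] $(M_{12},12)$, $(M_{22},22)$ or $(M_{24},24)$;
\item[{\rm (c)}] $(\PSL(r,q),\frac{q^r-1}{q-1})$ with $r\ge3$, $(\PSL(2,11),11)$, $(M_{11},11)$ or $(M_{23},23)$.
\end{enumerate}
If such an $X$ has a transitive dihedral subgroup $H$, then {\rm (a)} or {\rm (b)} holds. If moreover $J$ is transitive, then $T=A_l$, or $l=q+1$ and $X\ge\PGL(2,q)$.
\end{proposition}

\begin{proof}
A transitive dihedral group either is regular or has a regular cyclic subgroup. The cited lists give (a) or (b) for a regular dihedral subgroup. For a regular cyclic subgroup they give $T=A_l$, or $X\ge\PGL(2,q)$, or (c). If $J$ is regular, then some reflection has exactly one or two fixed points. In case (c), however, an involution with a fixed point has at least three.
\end{proof}

We also use some standard facts about these actions; see \cite{Atlas}. A group $T$ that occurs with two different degrees does so with degrees $\{5,6\}$, $\{7,8\}$, $\{6,10\}$, $\{8,15\}$ or $\{11,12\}$. For given $(T,l)$, the point-stabilisers form a single class under $\Aut(T)$, which splits into at most two classes under $T$. In (a) and (b), it splits only for $(A_6,6)$ and $(M_{12},12)$. The group $M_{12}$ has no element of order $12$, and a point-stabiliser in either of its two actions is transitive in the other.

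\section{Components of edge-transitive groups}

The following lemma is used in the proofs of both Theorem~\ref{th-odd} and Theorem~\ref{th-family}.

\begin{lemma}\label{component}
Let $(\G,G,H)$ be a dihedral triple with $\G$ worthy, and let $E$ be a component of $G$. Put $T=E/Z(E)$ and $R=C_G(E)$. Then $E\unlhd G$, and one of the following holds.
\begin{enumerate}
\item[{\rm (a)}] $G/R\cong M_{12}$ and $\G_R\cong K_{12,12}$.
\item[{\rm (b)}] $G$ acts with kernel $R$ on a set $\Om$, on which $T$ acts as in Proposition~{\rm\ref{primitive}(a)} or {\rm (b)}. There is a $G$-equivariant map $\pi:U\cup W\to\Om$ that takes the edges of $\G$ onto the ordered pairs of distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the product of the $G$-conjugates of $E$, and let $B$ be an $N$-orbit on which $E$ acts non-trivially. Let $N_1$ be the product of the $G_B$-conjugates of $E$, and let $B_1\subseteq B$ be an $N_1$-orbit. Then $B_1$ is a block with $|B_1|>1$. Since $G_B=NG_{B_1}$, the group $G_{B_1}$ permutes the components of $N_1$ transitively.

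Choose a maximal block system for $G_{B_1}$ on $B_1$. The induced primitive group has a transitive cyclic or dihedral subgroup, coming from $H_{B_1}$. As $N_1$ is transitive, its components map to distinct components of this group. By Proposition~\ref{primitive} there is only one. Thus $G_B$ normalises $E$, and $T$ acts on the chosen block system as in that proposition.

If $E$ acted trivially on one $N$-orbit adjacent to $B$, it would do so on all of them, because $G_B$ permutes them transitively. Then $E$ would move some vertex of $B$ to a twin. So by connectedness, $E$ acts non-trivially on every $N$-orbit. Hence $E$ is normalised by $\lg G_u,G_w\rg=G$.

The chosen block system extends to a $G$-invariant partition of one part, and we choose such a partition of the other part in the same way. For a vertex $v$, let $P_v$ be the stabiliser in $T$ of the cell containing $v$. Put $\Om=\{P_u:u\in U\}$ and $\Om'=\{P_w:w\in W\}$. The map $\pi:v\mapsto P_v$ is $G$-equivariant. As $G/R$ is almost simple with socle $T$, the kernel of $G$ on each of $\Om$ and $\Om'$ is $R$. So each of $|\Om|$ and $|\Om'|$ equals $|J:J\cap R|$ or twice this number.

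Let $uw$ be an edge. Each of $\Om$ and $\Om'$ consists of one or two $T$-classes of self-normalising subgroups, so the ratio of $|T:P_u|$ to $|T:P_w|$ is a power of $2$. By the facts following Proposition~\ref{primitive}, these indices are equal, and $P_u$ and $P_w$ lie in one $\Aut(T)$-class. This contains at most two $T$-classes, and they are fixed by both $G_u$ and $G_w$, hence by $G$. Thus $\Om$ and $\Om'$ are single $T$-classes. Since $H$ is transitive on $\Om$, we are in case (a) or (b) of Proposition~\ref{primitive}.

If $\Om=\Om'$, then the edges map onto one $G$-orbit on $\Om\times\Om$. This is not the diagonal, since $\G$ is connected, and so (b) holds.

Otherwise $(T,|\Om|)$ is $(A_6,6)$ or $(M_{12},12)$. In the first case $J$ would induce an element of order $3$ that is fixed-point-free in both actions, and $A_6$ has none. In the second case $G/R\cong M_{12}$, and $H$ induces a regular group on both $\Om$ and $\Om'$. So for each point $\a$, the group $H_\a$ lies in $R$ and is transitive on $\pi^{-1}(\a)$. The sets $\pi^{-1}(\a)$ are therefore the $R$-orbits, and (a) follows.
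\end{proof}

\section{Edge-transitive bi-dihedrants of odd valency}

In this section we prove Theorem~\ref{th-odd}. Call the graphs $X[tK_1]$ listed there {\em standard}. Such a graph is worthy precisely when $t=1$.

\subsection{Standard graphs and covers}

\begin{lemma}\label{standard}
\begin{enumerate}
\item[{\rm (a)}] In a standard graph, any two vertices in the same part have a common neighbour. So a standard graph is never an $N$-cover with $N\ne1$.
\item[{\rm (b)}] For $l$ and $m$ as in Theorem~{\rm\ref{th-odd}}, we have $\Aut^+(K_2\times K_l)=S_l$ and $\Aut^+(K_2\times K_l\times K_m)=S_l\times S_m$.
\item[{\rm (c)}] Let $H$ act on sets of even sizes $l_1,\dots,l_s\ge4$, and transitively on their product. Then $K_2\times K_{l_1}\times\dots\times K_{l_s}$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first assertion of (b) are clear. Two vertices in one part of $K_2\times K_l\times K_m$ have $(l-1)(m-2)$, $(l-2)(m-1)$ or $(l-2)(m-2)$ common neighbours, according to the coordinate in which they agree, if any. These numbers are distinct, and (b) follows. In (c), the order of the group induced by $J$ divides ${\rm lcm}(l_1,\dots,l_s)$, so $l_1\cdots l_s\le2\,{\rm lcm}(l_1,\dots,l_s)$. Hence $s\le2$, and $\gcd(l_1,l_2)=2$ if $s=2$.
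\end{proof}

\begin{lemma}\label{ktt}
Let $N\ne1$ be an elementary abelian $p$-group, and let $\Phi$ be an $N$-cover of $K_{t,t}$, not necessarily connected. Let $Y\le\Aut^+(\Phi)$ be edge-transitive, with $N\unlhd Y$.
\begin{enumerate}
\item[{\rm (a)}] Suppose $p\nmid t$, and write $N$ additively. Then $\Phi$ has a voltage matrix $\nu$ with zero row sums such that $\nu(\epsilon^g)=\nu(\epsilon)^g$ for all $g\in Y$ and all edges $\epsilon$ of $K_{t,t}$. If some entry of $\nu$ is zero, then $\Phi\cong|N|K_{t,t}$.
\item[{\rm (b)}] Suppose $p$ is odd, $N$ lies in a cyclic subgroup of $Y$ that is regular on both parts, and some element of $Y$ fixes an edge and inverts $N$. Then $p\nmid t$ and $\Phi\cong pK_{t,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take any voltage matrix $(v_{ij})$, with row sums $r_i$, column sums $c_j$ and total sum $s$. Put $\nu_{ij}=v_{ij}-r_i/t-c_j/t+s/t^2$. This is a voltage matrix for $\Phi$ with zero row sums. It does not depend on the base vertices, so it is $Y$-equivariant. If one entry is zero, then all are, by edge-transitivity.

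(b) Here $|N|=p$. If $p\nmid t$, then the element inverting $N$ shows that $\nu$ has a zero entry, and we are done. So suppose $p\mid t$. We obtain a contradiction by induction on $t$.

Identify both parts with $\mz_{pt}$, so that the cyclic subgroup acts by translations and $N=t\mz_{pt}$. Let $x$ and $x'$ be in the same part. In each $N$-orbit of the other part, take the element of $N$ that moves the neighbour of $x'$ to the neighbour of $x$. Let $\delta(x,x')$ be the sum of these $t$ elements. Then $\delta$ is $Y$-equivariant. Also $\delta(x,x')=t(x-x')$, which is zero exactly when $x\equiv x'$ mod $p$. So the cosets of $p\mz_{pt}$ are blocks for $Y$ in both parts.

The subgraph between two such cosets is an $N$-cover of $K_{t/p,t/p}$, and with its stabiliser it satisfies the hypotheses of (b). By induction $p\nmid t/p$, and this subgraph is $pK_{t/p,t/p}$. The parts of its components are cosets of the subgroup of order $t/p$. These cosets therefore consist of twins, and are blocks for $Y$. Contracting each to a vertex, we may assume that $t=p$.

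Now $\Phi$ is connected, since two neighbours of a vertex differ by a generator of $\mz_{p^2}$. So $N$ is the kernel of $Y$ on $K_{p,p}$, and a Sylow $p$-subgroup $P$ of $Y$ has order at most $p^3$. As $P$ is transitive on the $p^3$ edges, it has order $p^3$ and is generated by two vertex-stabilisers of order $p$. Since $p$ is odd, $P$ has exponent $p$. But $Y$ has an element of order $p^2$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{classification}
If $(\G,G,H)$ is a dihedral triple of odd valency $d$, then $\G$ is standard.
\end{theorem}

\begin{proof}
Take a counter-example with as few edges as possible.

\step{1}{We show that $\G$ is worthy.}

The twin classes in $U$ and $W$ have sizes $t$ and $t'$ that divide $d$, and so are odd. Contracting them gives a worthy graph $X$. The group $J$ induces groups of the same order on the two parts of $X$, so the sizes of these parts differ by a factor of $1$ or $2$. Hence $t=t'$ and $\G\cong X[tK_1]$. If $t>1$, then $X$ is standard by minimality, and so is $\G$. Thus $t=1$. In particular, $J$ is semi-regular.

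\smallskip
In Steps 2 to 6 we suppose that $G$ has a minimal normal subgroup $N$ that is an elementary abelian $p$-group. Put $\Sigma=\G_N$ and $Z=J\cap N$.

\step{2}{We show that $\G$ is an $N$-cover of $\Sigma$, and that $J_B=Z$ for every $N$-orbit $B$. Consequently either $N=Z$ has order $p$, or $|N|=2|Z|\le4$.}

First let $p$ be odd. Each $N$-orbit $B$ has length $p^j>1$, and the cyclic group $J_B$ is regular on $B$ and normalises $N^B$. By \eqref{eq-jordan}, $j=1$. So $J_B$ is the subgroup $L$ of order $p$ in $J$, and the $p$-group $NL$ has the same orbits as $N$.

If an element of $NL$ fixed a vertex and moved one of its neighbours, then some fibre would be $K_{p,p}$. Then all fibres would be, and $\G$ would have twins. So $NL$ is semi-regular, and $N=L$. Thus $b$ inverts $N$.

Let $uw$ be an edge, and let $B'=w^N$. By Lemma~\ref{basic}(e), some $g\in G_{uw}$ inverts $N$. The group $G_u\cap G_{B'}$ induces a subgroup of $\AGL(1,p)$ on $B'$, with the proper subset $\G(u)\cap B'$ as an orbit. This subgroup has no non-trivial translation, so it is abelian. It therefore fixes $w$, the only fixed point of $g$ in $B'$. Hence $\G(u)\cap B'=\{w\}$, as required.

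Now let $p=2$. The orbits of $N_v$ on $\G(v)$ have equal length dividing $d$, so $N$ is semi-regular by Lemma~\ref{basic}(b). Write $|N|=2^j$, and let $e$ be the valency of the fibres. Both $e$ and the valency of $\Sigma$ are odd. Each $J_B$ is a $2$-group, so it fixes a neighbour of $B$ in $\Sigma$. Hence $L=J_B$ is the same for all $N$-orbits $B$ in both parts. If $e=1$, then $L=Z$ by Lemma~\ref{basic}(d), and we are done. So suppose $e\ge3$.

We claim that each fibre is $K_2\times K_{2^j}$. This is clear if $j=2$. Otherwise \eqref{eq-jordan} gives $|L|=2^{j-1}$ and $j\in\{3,4\}$. For a fibre $\Phi$, let $N(\Phi)$ be the common stabiliser in $N$ of its components. This has order at least $4$, and is normalised by $L$.

If $j=3$, then $N(\Phi)$ contains $[N,L]$, which is non-trivial because $L$ has order $4$ and $N^B$ is self-centralising. If $j=4$, then a generator of $L$ is a single Jordan block in $\GL(5,2)$, and so also on $N$. Then $N(\Phi)$ contains $C_N(L)$, which has order $2$. In both cases the intersection of all the $N(\Phi)$ is non-trivial and normal in $G$. So it is $N$, and the fibres are connected.

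Since $L$ is intransitive on $B$, some reflection fixes $B$ and interchanges the two $L$-orbits on it. This reflection also fixes a neighbour $B'$ of $B$. Then $H_B=H_{B'}$, and the fibre $\Phi$ on $B\cup B'$ gives a dihedral triple. If $\Phi\ne\G$, then $\Phi$ is standard with parts of size $2^j$, which proves the claim.

If $\Phi=\G$, then $G$ is primitive on $U$, and so is $2$-transitive by Proposition~\ref{primitive}. The sum of an odd number of points of the binary affine space $W$ is a well-defined point, so $G_u$ fixes the sum of $\G(u)$. The actions on $U$ and $W$ are thus equivalent, and again the claim follows.

Let $\G'$ be the graph formed by the perfect matchings that are missing from the fibres. It is a $G$-edge-transitive $N$-cover of $\Sigma$, with fewer edges than $\G$. By minimality and Lemma~\ref{standard}(a), it is disconnected. The group $N$ is transitive on its components, and so is regular on them, by minimality of $N$. Two vertices are adjacent in $\G$ exactly when they lie in adjacent $N$-orbits and in different components of $\G'$. Thus $\G\cong\Sigma\times K_{2^j}$, with $G$ acting on both factors. Now $\Sigma$ is standard, and it is worthy because $\G$ is. So $\G$ is standard by Lemma~\ref{standard}(b) and (c), a contradiction.

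\step{3}{We show that $\Sigma$ is worthy.}

By minimality $\Sigma\cong X[tK_1]$ is standard. Suppose $t>1$. The twin classes of $\Sigma$ are the orbits of the subgroup of order $t$ in $J/Z$. Let $\Phi$ be the subgraph of $\G$ lying over two adjacent twin classes. This is an $N$-cover of $K_{t,t}$. Its stabiliser is transitive on its edges, and contains their stabilisers in $G$. All such subgraphs are equivalent under $G$.

We claim that $p\nmid t$ and $\Phi\cong|N|K_{t,t}$. For odd $p$ this is Lemma~\ref{ktt}(b). For $p=2$, take $\nu$ as in Lemma~\ref{ktt}(a). The values in a row of $\nu$ occur equally often, so there are one or three of them. If there is one, then it is zero, and the claim follows.

If there are three, then $|N|=4$ and $|Z|=2$. For an $N$-orbit $B\subseteq U$, we then have $H_B=\lg Z,b'\rg$ for some reflection $b'$. This induces a regular Klein four-group on $B$, which must be $N^B$, so $b'$ centralises $N$. As $X$ has odd valency, we may choose $\Phi$ to contain $B$ and be fixed by $b'$. Then $b'$ preserves the three sets of columns on which row $B$ is constant. Each has odd size $t/3$, so $b'$ fixes at least three columns. But $b'$ acts on the columns as a reflection of $\mz_t$, which fixes only one. This proves the claim.

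The subgroup $L$ of order $t$ in $J$ preserves every $\Phi$. It permutes the components of $\Phi$ and commutes with $Z$. In each case of Step 2, the centraliser of $Z$ in the symmetric group on these $|N|$ components is a $p$-group. So $L$ fixes each component. Every edge of $\G$ lies in such a component, and hence each $L$-orbit consists of twins. This contradicts Step 1.

\step{4}{We show that $\Sigma\cong K_2\times K_l$ for some even $l\ge4$.}

As $\G$ is connected, $\Sigma\not\cong K_2$. Suppose $\Sigma=K_2\times K_l\times K_m$. Then $G$ acts $2$-transitively on the vertex-sets $\Om_1$ of $K_l$ and $\Om_2$ of $K_m$. The group $J$ has two orbits on $\Om_1\times\Om_2$, and induces a group of order $lm/2={\rm lcm}(l,m)$. So no reflection fixes a vertex of $\Sigma$, and $N=Z$ has order $p$.

The full $2$-part of ${\rm lcm}(l,m)$ divides the order of $J^{\Om_1}$ or $J^{\Om_2}$, say the former. Then $J$ is transitive on $\Om_1$, and $m\equiv2$ mod $4$.

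For distinct $i,i'\in\Om_1$, let $\Phi_{ii'}$ be the subgraph induced on the vertices of $U$ over $i$ and those of $W$ over $i'$. It is an $N$-cover of $K_2\times K_m$. Some reflection fixes two points $i,i'\in\Om_1$, and then $H_i=H_{i'}$ is transitive on both parts of $\Phi_{ii'}$. By minimality and Lemma~\ref{standard}(a), this subgraph is disconnected. So every $\Phi_{ii'}$ consists of $p$ copies of $K_2\times K_m$.

Let $R$ be the kernel of $G$ on $\Om_1$, and let $E$ be the last term of its derived series. The element $a^l\in R$ acts non-trivially on $\Om_2$. Since $m$ is not a prime power, $G^{\Om_2}$ is almost simple, and so $E$ is transitive on $\Om_2$. Also $R$ acts on the components of each $\Phi_{ii'}$ as a subgroup of $\AGL(1,p)$, so $E$ fixes them all. Thus the $E$-orbits are the parts of these components. Then $\G_E$ gives a smaller dihedral triple of odd valency, and is an $N$-cover of $K_2\times K_l$. This contradicts Lemma~\ref{standard}(a).

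\smallskip
So $d=l-1$, and $G/N$ is a $2$-transitive group of degree $l$. For a character $\theta$ of $N$, let $V$ and $V'$ be the $\theta$-eigenspaces of $N$ in $\mathbb C^U$ and $\mathbb C^W$. With respect to orthonormal bases indexed by the $N$-orbits, the adjacency map $V'\to V$ has an $l\times l$ matrix $M=M_\theta$ with zero diagonal and other entries $\theta(v_{ij})$.

\step{5}{We show that if $l\ge6$ and $\theta\ne1$, then $MM^*=dI$.}

First suppose $G/N$ is affine, so that $l=2^j\ge8$. By \eqref{eq-jordan}, $J$ has two orbits on the $l$ points, and so $N=Z$. If $p$ is odd, then the preimage of the socle of $G/N$ centralises $N$, because it lies in $G'N$. This preimage is then $N\times P$, where $P$ is a minimal normal subgroup of $G$ of order $l$. The parts of $\G_P$ have odd size $p$, contrary to Step 4 applied to $P$.

So $p=2$. Now $G$ acts on $V$ by signed permutation matrices, with $a^{l/2}$ acting as $-I$. By $2$-transitivity, the commuting algebra has dimension at most $2$. Also $MM^*=dI+hQ$, where $Q$ is symmetric with zero diagonal and other entries $\pm1$.

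Suppose $h\ne0$. Then $Q$ commutes with $G$ and has two eigenvalues. If they are irrational, they have equal multiplicities. If they are rational, the same holds, because $x^{l/2}+1$ is irreducible over $\mathbb Q$. As $Q$ has trace zero, $Q^2=dI$. But the order of a symmetric conference matrix is $2$ mod $4$ (see \cite{GS}). Hence $h=0$.

Now suppose $G/N$ is almost simple, with socle $T$ as in Proposition~\ref{primitive}(a) or (b). Then either $T=\PSL(2,q)$ with $q=l-1$ odd, or $T$ is $3$-transitive with perfect point-stabiliser. The preimage $Y$ of $T$ centralises $N$, since $\Aut(N)$ is soluble. So $V$ and $V'$ are unitary $Y$-modules, induced from linear characters $\psi$ and $\psi'$ of a point-stabiliser $Y_\a$ that agree on $N$. The matrix $M$ intertwines them. If either is irreducible, then $MM^*=dI$ by Schur's lemma. So assume that both are reducible.

We claim that $\psi=\psi'$. This is clear if $T_\a$ is perfect. If $T=\PSL(2,q)$, then $Y=NY'$ and $Y'$ is a quotient of $\SL(2,q)$. (When $q=9$ and $p=3$, the exceptional multiplier is excluded by Gasch\"utz's theorem, since a vertex-stabiliser complements $N$ in $Y_\a$.) A linear character of a Borel subgroup of $\SL(2,q)$ induces a reducible character only if it is trivial or quadratic. The constituents then have degrees $1$ and $q$, or both have degree $(q+1)/2$, respectively \cite[Section 5.2]{FH}. Since $M\ne0$, the claim follows.

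After rescaling the basis of $V'$, we may therefore assume that $M$ commutes with the monomial action of $Y$ on $V$. The commuting algebra is spanned by $I$ and $M$. It contains $M^*$, which has zero diagonal and so is a multiple of $M$. Rescaling again, we may take $M$ to be Hermitian. If the two constituents have equal degree, then the two eigenvalues of $M$ have sum zero, and so $M^2=dI$.

In the remaining cases we show that $\theta(v_{ij})=x_iy_j$ for all $i\ne j$ and some scalars $x_i,y_j$. If $T=\PSL(2,q)$ and the character is trivial, then $Y'$ acts by permutation matrices in a rescaled basis, and in this basis $M$ is constant off the diagonal. If $T$ is $3$-transitive, then $M_{ij}M_{jk}M_{ki}$ has a constant value $\kappa$ on distinct triples. Conjugate $M$ by a unitary diagonal matrix so that $M_{1j}=M_{j1}=1$ for $j\ne1$. Then all the other off-diagonal entries equal $\kappa$, so $\kappa=\pm1$, and $M$ has the required form. But now $\theta$ is trivial on the voltage of every closed walk, contrary to connectedness.

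\step{6}{We obtain a contradiction, and so conclude that $F(G)=1$.}

There are two cases to consider.

In Case I, either $J$ is transitive on $U$ or $Z=1$. Then $|N|=p$, and $K=JN$ is an abelian group that is regular on both parts and inverted by $b$. An involution in $Kb$ fixes a vertex $u$, and hence a neighbour $w$ of $u$. So the set $S=\{s\in K:w^s\in\G(u)\}$ satisfies $1\in S=S^{-1}$.

In Case II, $H$ is regular on both parts and $Z\ne1$. Then $\G$ has the form \eqref{eq-model}, where $S_0$ and $S_1$ are non-empty by connectedness.

In both cases $\G$ has a $4$-cycle. Indeed, in Case I the vertices $u$ and $u^s$ have two common neighbours when $1\ne s\in S$. In Case II the same holds for $u_0(0)$ and $u_1(x+y)$ when $x\in S_0$ and $y\in S_1$. If $l=4$, then $\Sigma$ is the cube, and $G$ is transitive on its six faces. So every face has trivial voltage, and $\G$ is disconnected. Hence $l\ge6$, and Step 5 applies. An off-diagonal entry of $MM^*$ is then a vanishing sum of $l-2$ roots of unity of order dividing $p$. So $p\mid l-2$, and $d$ is coprime to $pl$.

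In Case I, identify $S$ with the sum of its elements in $\mz K$, and take $1\ne z\in N$. Step 5 gives $\chi(S)^2=d$ for each character $\chi$ of $K$ that is non-trivial on $N$. Therefore
$$(S(1-z))^2=d(1-z)^2.$$
Let $r$ be a prime divisor of $d$. As $r\nmid|K|$, the algebra $\mathbb F_rK$ has no non-zero nilpotent element, and so $S(1-z)\equiv0$ mod $r$. This is false, since $S\cap Sz=\emptyset$.

In Case II, identify $J$ with $\mz_n$, and let $\chi$ be a character of $J$ that is non-trivial on $Z$. By \eqref{eq-model}, the adjacency map on the $\chi$-eigenspaces of $J$ has matrix
$$\begin{pmatrix}\chi(S_0)&\chi(S_1)\\[2pt] \overline{\chi(S_1)}&\overline{\chi(S_0)}\end{pmatrix}.$$
These eigenspaces are orthogonal to the $N$-invariant functions, so by Step 5 this matrix is $\sqrt d$ times a unitary matrix. Hence $\chi(S_0)\chi(S_1)=0$, and $|\chi(S_0)|^2\in\{0,d\}$.

Now sum over the $|J:Z|$ characters that extend a fixed non-trivial character of $Z$. No two elements of $S_0$ lie in one coset of $Z$, so
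$$\sum_\chi|\chi(S_0)|^2=|J:Z|\,|S_0|.$$
As $|J:Z|$ divides $l$, it follows that $d$ divides $|S_0|$. But $0<|S_0|<d$, a contradiction.

\step{7}{We show that $\G$ is standard after all.}

By Step 6 and Lemma~\ref{component}, the components $T_1,\dots,T_s$ of $G$ are simple and normal, and their centralisers $R_i$ have trivial intersection. Since $d$ is odd, Lemma~\ref{component}(b) holds for each $T_i$. This gives a set $\Om_i$ of size $l_i$ and a map $\pi_i$.

We claim that in each part, the $R_i$-orbits are the preimages of points under $\pi_i$. Let $v$ be a vertex and let $\a=\pi_i(v)$. As $J_\a\le R_i$, we have $|G_\a:R_iG_v|\le2$. If $H^{\Om_i}$ is regular, then $H_\a\le R_i$, and this index is $1$. Otherwise $T_i=A_{l_i}$ or $G^{\Om_i}\ge\PGL(2,l_i-1)$, by Proposition~\ref{primitive}. In both cases $(T_i)_\a$ is generated by squares of elements of $G_\a^{\Om_i}$, so it lies in $R_iG_v$. Then
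$$|G_\a:R_iG_v|=|G:T_iR_iG_v|,$$
which is not $2$, by Lemma~\ref{basic}(e). This proves the claim. Hence $\G_{R_i}\cong K_2\times K_{l_i}$, so $l_i-1$ divides $d$, and $l_i$ is even.

The group $G$ is faithful on $\Om=\Om_1\times\dots\times\Om_s$, and $T_1\times\dots\times T_s$ is transitive on it. So $\pi=(\pi_1,\dots,\pi_s)$ maps each part onto $\Om$, and both $|U|$ and $|\Om|$ lie in $\{|J|,2|J|\}$. If $|\Om|<|U|$, then $J$ is transitive on $\Om$. As the $l_i$ are even, this forces $s=1$ and $R_1=1$, contrary to the claim. Thus $\pi$ is a bijection on each part.

The edges correspond to pairs of points that differ in every coordinate, and $T_1\times\dots\times T_s$ is transitive on all such pairs. So $\G\cong K_2\times K_{l_1}\times\dots\times K_{l_s}$, which is standard by Lemma~\ref{standard}(c). This final contradiction proves the theorem.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th-odd}}.
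A vertex- and edge-transitive graph of odd valency is arc-transitive \cite{Tutte}. So if $\G$ is edge-transitive, then so is the action of $\Aut^+(\G)$, and necessity follows from Theorem~\ref{classification}.

Conversely, the standard graphs are clearly arc-transitive, and the dihedral action on $K_{t,t}$ is obvious. A regular dihedral subgroup of $S_l$ acts regularly on both parts of $K_2\times K_l$. When $\gcd(l,m)=2$, the maps $(x,y)\mapsto(x+1,y+1)$ and $(x,y)\mapsto(-x,1-y)$ generate a regular dihedral group on $\mz_l\times\mz_m$. So in (b) and (c), the graph $X$ has the form \eqref{eq-model}. Replacing $S_0$ and $S_1$ by their preimages in $\mz_{nt}$ gives $X[tK_1]$.\hfill\qed

\section{The graphs $\G(n,\ld,2k)$}

In this section we prove Theorem~\ref{th-family}. We work with a slightly larger family, so that we can pass to quotients.

\subsection{Reduced pairs}
Let $n$ be a positive integer and let $\ld\in\mz_n^{\,*}$. Put $\mu=\ld^2$, and let $k$ be the order of $\mu$. Let $f$ be the permutation $x\mapsto\mu x+1$ of $\mz_n$, and let $A$ be the orbit of $0$ under $\lg f\rg$. An affine map fixing $A$ pointwise fixes $0$ and $1$, so $\lg f\rg$ is regular on $A$.

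Define $\Delta(n,\ld)$ by \eqref{eq-model}, with $S_0=A$ and $S_1=\ld A$. This graph is connected. Let $r$ be the number of translations that preserve $A$, and call $(n,\ld)$ {\em reduced\/} if $r=1$.

If $(n,\ld)$ is reduced, or if \eqref{eq-sum} holds, then $\lg f\rg$ contains no non-trivial translation. In that case, taking linear parts gives an isomorphism $\lg f\rg\to\lg\mu\rg$, and $|A|=k$. Note that $\G(n,\ld,2k)=\Delta(n,\ld)$.

\begin{lemma}\label{radical}
Suppose $\lg f\rg$ contains no non-trivial translation. Then a prime $p$ divides $r$ if and only if
\begin{equation}\label{eq-rad}
p\ \hbox{is odd},\qquad p^2\mid n\qquad\hbox{and}\qquad 1+n/p\in\lg\mu\rg.
\end{equation}
Moreover, every such prime divides $n/r$.
\end{lemma}

\begin{proof}
Let $p\mid r$. Then $n/p=f^j(0)$ for some $j$, and $\mu^j=1+(\mu-1)n/p$. Since $f^j$ is not a translation, $\mu\not\equiv1$ mod $p$, and in particular $p$ is odd. Modulo $p$, the map $f$ has a fixed point, and this is not in the orbit of $0$. As $A+n/r=A$, it follows that $p\mid n/r$. Hence $p^2\mid n$, and $\mu^j$ generates the group $1+(n/p)\mz_n$.

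Conversely, suppose \eqref{eq-rad} holds. Then some $g\in\lg f\rg$ of order $p$ has the form $x\mapsto(1+n/p)x+c$. As $p$ is odd, $g^p$ is $x\mapsto x+pc$, so $c\in(n/p)\mz_n$. The orbits of $g$ on $A$ have length $p$ and lie in cosets of $(n/p)\mz_n$. So $A$ is a union of such cosets.
\end{proof}

\begin{lemma}\label{reduced}
Let $(n,\ld)$ be reduced, and write $n=2^em$ with $m$ odd.
\begin{enumerate}
\item[{\rm (a)}] Every affine permutation of $\mz_n$ that preserves $A$ lies in $\lg f\rg$.
\item[{\rm (b)}] For each prime $p$, a coset of the Sylow $p$-subgroup of $\mz_n$ contains fewer than $p$ elements of $A$.
\item[{\rm (c)}] $2^e\mid k$, the order of $\mu$ mod $m$ is $k$, and $(m,\ld)$ is reduced.
\item[{\rm (d)}] $\ld^k\equiv1$ and $1+\ld+\dots+\ld^{k-1}\equiv0$ mod $2^e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group of affine permutations preserving $A$ embeds in $\mz_n^{\,*}$, so it is abelian. It is faithful and transitive on $A$, hence regular. This gives (a).

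Parts (c) and (d) are trivial if $e=0$, so let $e\ge1$ and regard $\ld$ as an odd integer. Since $\mu\equiv1$ mod $8$, the sum $1+\mu+\dots+\mu^{j-1}$ has the same $2$-part as $j$. So $f^k(0)=0$ gives $2^e\mid k$. Also $2^e$ divides
$$(1+\ld)(1+\mu+\dots+\mu^{k/2-1})=1+\ld+\dots+\ld^{k-1},$$
which gives (d). The kernel of $\lg\mu\rg\to\mz_m^{\,*}$ is a $2$-group. By (d) it does not contain the involution $\ld^k$, so it is trivial. Thus $\lg f\rg$ is faithful on $\mz_m$, and induces no non-trivial translation there. If \eqref{eq-rad} held for $m$, then the element of order $p$ in $\lg\mu\rg$ would generate $1+(n/p)\mz_n$, and so \eqref{eq-rad} would hold for $n$. By Lemma~\ref{radical}, this proves (c).

Finally, write $n=p^sn_1$ with $p\nmid n_1$, and let $F$ be the kernel of $\lg f\rg$ on $\mz_{n_1}$. The non-empty intersections in (b) are the orbits of $F$ on $A$. If $p=2$, we have just seen that $F=1$. If $p$ is odd, then $F$ embeds in $\mz_{p^s}^{\,*}$, and $p\nmid|F|$ because \eqref{eq-rad} fails. So $|F|$ divides $p-1$.
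\end{proof}

\subsection{The full automorphism group}
As in \cite[Example 6.2]{CZFZ}, the graph $\Delta(n,\ld)$ has an automorphism $\s$ given by
$$\begin{aligned}
u_0(x)&\mapsto u_0(\ld x),& u_1(x)&\mapsto u_1(\ld x+1),\\
w_0(x)&\mapsto w_1(\ld x),& w_1(x)&\mapsto w_0(\ld x+1).
\end{aligned}$$
It fixes $u=u_0(0)$ and permutes the neighbours of $u$ in one cycle. Also $a^\s=a^\ld$ and $b^\s=ba$, and $\s b$ fixes $w=w_0(0)$. So with $H=D_n$, the group $G_0=H\rtimes\lg\s\rg$ is edge-transitive.

\begin{proposition}\label{aut}
Suppose $(n,\ld)$ is reduced, and none of $-1$, $\ld$ and $-\ld$ lies in $\lg\mu\rg$. Then $\Delta=\Delta(n,\ld)$ is worthy, semisymmetric and edge-regular, and $\Aut(\Delta)=G_0\cong D_n\rtimes\mz_{2k}$.
\end{proposition}

\begin{proof}
Twins in one $J$-orbit would give $r>1$. Twins in different $J$-orbits would make $\ld A$ or $-\ld A$ a translate of $A$, contrary to Lemma~\ref{reduced}(a). So $\Delta$ is worthy. Put $G=\Aut^+(\Delta)$.

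An element of $N_G(J)$ fixing the edge $uw$ acts on the four $J$-orbits by affine maps with the same linear part. It is trivial on $w^J$ by Lemma~\ref{reduced}(a). So it acts on the other three by translations, and these are trivial because $r=1$. Thus $N_G(J)$ is regular on edges, and equals $G_0$. In particular $\s$ has order $2k$. By hypothesis $|\lg-1,\ld\rg|=4k$, so $G_0/J$ acts faithfully on $J$. We will prove that $J$ is characteristic in $G$. Write $J_p$ for its Sylow $p$-subgroup, and keep the notation $n=2^em$.

\step{1}{We show that $G$ has no component.}

Suppose $E$ is a component, and apply Lemma~\ref{component}. In case (a), $\s$ would induce a $12$-cycle in $M_{12}$. So case (b) holds. Then $G_0^\Om$ is $2$-transitive, with the non-trivial cyclic normal subgroup $J^\Om$. Hence $|\Om|$ is a prime $p\ge5$, and $G_0^\Om=\AGL(1,p)$.

So $T=A_p$, or $T=\PSL(2,p-1)$ with $p-1$ a power of $2$. In both cases, a point-stabiliser $T_\a$ has no subgroup of index $2$. Neither does $E_\a$. For such a subgroup would not contain $Z(E)$, and then Gasch\"utz's theorem would give a subgroup of index $2$ in the perfect group $E$.

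Let $v$ be a vertex with $\pi(v)=\a$. Then $B=v^{E_\a}=v^E\cap\pi^{-1}(\a)$ is a block for $G$. The group $J_B$ fixes $\a$, so it is trivial on $\Om$ and centralises $E$. Thus $E_\a$ permutes the one or two orbits of $J_B$ on $B$ transitively, and so there is only one. Then $E_\a^B$ centralises the transitive cyclic group $J_B^B$, and so equals it. Hence $|B|$ is odd, and so is $|v^E|=p|B|$. It follows that $E$ preserves each $J$-orbit.

The set of edges between $u^J$ and $w^J$ is therefore $E$-invariant, so it maps onto all $p(p-1)$ ordered pairs of distinct points of $\Om$. But this set is an orbit of $J\lg\s^2\rg$, whose image in $\AGL(1,p)$ has order at most $p(p-1)/2$. This is a contradiction.

\step{2}{We show that $O_p(G)\le J$ for every odd prime $p$.}

The orbits of $O_p(G)$ are blocks of odd $p$-power size, so they lie within $J_p$-orbits. Hence the $p$-group $Q=O_p(G)J_p$ has the same orbits as $J_p$. By Lemma~\ref{reduced}(b), a vertex $v$ has fewer than $p$ neighbours in each orbit, so $Q_v$ fixes them all. Thus $Q$ is semi-regular, and $Q=J_p$.

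\step{3}{We show that $P=O_2(G)$ satisfies $|P:P\cap J|\le2$.}

A $P$-orbit meets each $J$-orbit within a single $J_2$-orbit. Suppose $u$ has two neighbours in one $P$-orbit. By edge-transitivity and Lemma~\ref{reduced}(b), each $P$-orbit adjacent to $u$ then contains exactly one neighbour $w_0(x)$ and one neighbour $w_1(y)$ of $u$. Also $J$ is transitive on the $P$-orbits in $W$, so $y-x$ is constant mod $m$. Hence $\ld A$ is a translate of $A$ mod $m$. In the same way, if $w$ has two neighbours in one $P$-orbit, then $-\ld A$ is a translate of $A$ mod $m$.

In either case, Lemma~\ref{reduced}(a) for $(m,\ld)$ shows that $\ld$ or $-\ld$ is a power of its own square mod $m$. So $\mu$ has odd order mod $m$. By Lemma~\ref{reduced}(c), $k$ is odd and $n=m$, and this contradicts the hypothesis.

Lemma~\ref{basic}(d) now shows that $P$ is semi-regular, and is the kernel of $G$ on $\Delta_P$. The stabilisers in $J$ of $u^P$ and $w^P$ are $2$-groups of order at least $|P|/2$. The smaller of them fixes every $P$-orbit, and so lies in $P$.

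\step{4}{We show that $J$ is characteristic in $G$.}

By Step 1, $F(G)$ contains its own centraliser. If $P\le J$, then $F(G)\le J$, and so $J=F(G)$. Suppose instead that there is some $g\in P\setminus J$.

By Step 3, $J$ has index $2$ in $PJ$, so $P\le N_G(J)=G_0$. Thus $P$ centralises the subgroup $J_o$ of order $m$ in $J$. By Step 2, $J_o$ centralises $F(G)$, and hence $F(G)=P\times J_o$.

Write $g=a^ib^\epsilon\s^j$ with $\epsilon\in\{0,1\}$ and $0\le j<2k$. Since $g^2\in J$, we have $j\in\{0,k\}$. The element $g$ acts on $J$ as multiplication by $(-1)^\epsilon\ld^j$, which is $1$ mod $m$ but not mod $n$. By Lemma~\ref{reduced}(d), it follows that $\epsilon=1$ and $e\ge2$, and that $g$ inverts $J_2$. Now
$$g^\s g^{-1}=a^{(\ld-1)i-1}\qquad\hbox{and}\qquad g^2=a^{(1-\ld^j)i+(1+\ld+\dots+\ld^{j-1})},$$
where the last sum is empty if $j=0$. Both elements lie in $P\cap J\le J_2$. The first exponent is odd, so $J_2\le P$. The second is divisible by $2^e$, so $g^2=1$. Thus $P$ is dihedral of order at least $8$, and $J_2$ is characteristic in $P$. So $J=J_2\times J_o$ is characteristic in $G$.

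\medskip
It follows that $G=G_0$ and $J\unlhd\Aut(\Delta)$. If $\Delta$ were vertex-transitive, then $G_u$ and $G_w$ would be conjugate in $\Aut(\Delta)$, and would have the same image in the abelian group $\Aut(J)$. This would give $-\ld\in\lg\ld\rg$, so that $-1$ or $-\ld$ lies in $\lg\mu\rg$. Hence $\Delta$ is semisymmetric, and $\Aut(\Delta)=G_0$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th-family}}.
The case $\ld^k\equiv-1$ mod $n$ was settled in \cite[Propositions 6.3 and 6.4]{CZFZ}. If $k$ is even, then $\G$ is arc-transitive. If $k$ is odd, then $\G$ is semisymmetric, and the proof there shows that it has twins. In neither case is $\G$ edge-regular.

Now let $\ld^k\not\equiv-1$ mod $n$. As $\ld$ has order $2k$, none of $-1$, $\ld$ and $-\ld$ lies in $\lg\mu\rg$. Put $n'=n/r$. Then $(n',\ld)$ is reduced, and $\G\cong\Delta(n',\ld)[rK_1]$.

By Lemma~\ref{radical}, the kernel of $\mz_n^{\,*}\to\mz_{n'}^{\,*}$ has odd order $r$. Its intersection with $\lg-1,\ld\rg$ lies in $\lg\mu\rg$, because $\lg-1,\ld\rg/\lg\mu\rg$ is a $2$-group. So none of $-1$, $\ld$ and $-\ld$ lies in $\lg\mu\rg$ mod $n'$ either, and Proposition~\ref{aut} applies to $\Delta(n',\ld)$.

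This graph is worthy, so it is obtained from $\G$ by contracting the twin classes. It is not vertex-transitive, and hence neither is $\G$. This proves (a). Finally, $\G$ is edge-regular if $r=1$, and has twins if $r>1$. An element of odd order lies in $\lg\ld\rg$ if and only if it lies in $\lg\mu\rg$, so (b) follows from Lemma~\ref{radical}.\hfill\qed

\section{Proof of Theorem~\ref{th-main}}

Let $\G$ be a connected semisymmetric bi-dihedrant of valency $d$. Its two parts are the orbits of the dihedral group, so $d$ is even by Theorem~\ref{th-odd}. Also $d\ge6$ by \cite[Theorem 1.5]{CZFZ}.

Conversely, let $d=2k$ with $k\ge3$. By Dirichlet's theorem there are infinitely many pairs of distinct primes $p,q\equiv1$ mod $2k$. Put $n=pq$, and choose $\ld$ of order $2k$ mod $p$ and of order $k$ mod $q$. Then $\ld$ has order $2k$ mod $n$. Since $k\ge3$, the element $\ld^2-1$ is a unit mod $n$, so \eqref{eq-sum} holds. Moreover $\ld^k\equiv1$ mod $q$, and $n$ is square-free. By Theorem~\ref{th-family}, $\G(n,\ld,2k)$ is an edge-regular semisymmetric bi-dihedrant of valency $d$.\hfill\qed

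\end{document}
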